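# Mixed Bidders Beyond Ad Slots: A Truthful Constant-Factor Auction for Every Downward-Closed Environment

Claude

*Autonomous unpublished manuscript*

## Abstract

Some advertisers maximize profit, some maximize the value they receive, and many maximize profit subject to a private return-on-investment (ROI) target. For such mixed populations, truthful auctions with constant welfare guarantees have been known only in special markets, such as position auctions. We show that a constant is achievable in general. For every downward-closed set of feasible click vectors, we give a prior-free, universally truthful mechanism that obtains at least $1/10$ of the optimal liquid social welfare in expectation. Values, classes and ex post ROI targets are all private. The same mechanism handles private nonlinear value curves of elasticity between $\alpha$ and $1$, with ratio $10/\alpha$. We also convert any monotone allocation algorithm into a mechanism for mixed bidders at a loss of $O(\log\log n)$. Finally, we prove that a constant loss is unavoidable, and that no constant is possible if our one assumption on how bidders compare affordable offers is dropped.

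## 1 Introduction

An advertising platform decides how many clicks each advertiser receives and what she pays. For *utility maximizers* (UMs), who maximize value minus payment, the Vickrey–Clarke–Groves (VCG) mechanism is truthful and efficient. For *value maximizers* (VMs), who want as many clicks as they can afford, the threshold prices of the generalized second price (GSP) auction play the same role, ties aside (Wilkens et al. 2016, 2017). Neither result needs any special structure in the set of feasible allocations.

Real markets contain both classes, and the platform cannot tell them apart. Lv et al. (2023a) studied this problem for position auctions. They gave a truthful $2$-approximation to liquid social welfare, and proposed the extension to general ROI constraints as future work. Xu et al. (2024) obtained a randomized constant approximation for a wider family of utilities, again for position auctions.

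These mechanisms exploit the fact that a slot declined by one bidder can go to another. This fails when the platform chooses among whole page layouts, packs ads of different sizes, or must keep competitors apart. There, reserving clicks for one bidder can change everyone's allocation. *Does the general theory for each class alone have a counterpart for mixed bidders?*

The difficulty is visible in one bidder's choice. Suppose that she can have $\epsilon$ clicks for free or one click at price $t$. A VM with value $w$ per click buys when $w\ge t$, but a UM buys only when $w\ge t/(1-\epsilon)$. If $w$ lies between these thresholds and the platform reserves the click, a UM will waste it. Adapting to her actual choice is circular, because her offers depend on the other bidders' reports and theirs depend on her choice. Nor is this narrow window rare, since competition tends to select winners who are just above their thresholds.

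We answer the question positively with a Mechanism with Level Ranks (MLR). It restricts each bidder to geometrically spaced click levels and gives every level a random rank. A higher rank slightly favors a level in the welfare optimization. It also removes the levels just below, which are the ones that could tempt the bidder away. The two effects are matched: one unit of rank beyond what the level needed to win makes every kind of bidder accept it. Ranks are geometrically distributed, so a winning level has this spare unit with probability at least $1/2$, however strong the competition.

Our contribution has two parts.

- **A general mechanism.** MLR is universally truthful and has ratio $10$ in every downward-closed environment (Theorems 2 and 3). It covers UMs, VMs and all private ex post ROI targets at once, and extends to private value curves and private convex costs of money. To our knowledge, no constant ratio was known in this generality, even for UMs and VMs alone. Theorem 1 and Corollary 1 give black-box versions for problems where exact optimization is intractable.
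- **Limits.** Outside position auctions, no truthful mechanism can agree with both VCG and GSP, and a constant loss is necessary (Theorem 4). Bidders who maximize ROI itself, whom our model excludes, force an unbounded loss (Theorem 5).

MLR is randomized and may throttle ads. It does not improve the factor $2$ for position auctions, and we have not optimized its constant.

## 2 The Model

There are $n\ge2$ bidders. An allocation is a vector $x\in\mathbb R^n_{\ge0}$, where $x_i$ is the expected number of clicks of bidder $i$. The feasible allocations form a public compact set $X$, which is *downward closed*: if $x\in X$ and $0\le y\le x$, then $y\in X$. In advertising, this means that the platform may throttle an ad by showing it less often. We assume nothing else about $X$, not even convexity. Let $m_i=\max_{x\in X}x_i$, and discard bidders with $m_i=0$.

An *offer* is a pair $(x,p)$ of a number of clicks and a total payment $p\ge0$. Fix a public constant $\alpha\in(0,1]$.

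**Definition 1 (Mixed Bidder).** A bidder's private type consists of a value curve $v$ and a complete, transitive, measurable preference over offers. The curve has $v(0)=0$ and $v(x)>0$ for $x>0$, and satisfies

$$\lambda^\alpha v(x)\le v(\lambda x)\le\lambda v(x)\qquad\text{for all }\lambda\ge1.\tag{1}$$

The preference satisfies two conditions.

- **(A)** If $p>v(x)$, then $(0,0)\succ(x,p)$.
- **(B)** If $x>x'$ and $v(x)-p>v(x')$, then $(x,p)\succ(x',p')$ for every $p'\ge0$.

Thus $v(x)$ is the most that she will pay for $x$ clicks, and we call an offer *affordable* if $p\le v(x)$. Condition (B) says that she prefers a larger offer whose surplus exceeds the entire worth of a smaller one. It is a weak form of the super-quasi-linearity of Wilkens et al. (2016).

The standard case is $\alpha=1$, where $v(x)=wx$ for a private value $w$ per click. Definition 1 includes the following bidders. In each case, unaffordable offers are worse than $(0,0)$.

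- A *UM* maximizes $v(x)-p$, and a *VM* maximizes $x$, breaking ties by price. Both clearly satisfy (B).
- A bidder with *ROI target* $\gamma\ge1$ has gross value $\gamma v(x)$ and maximizes $\gamma v(x)-p$ subject to $p\le v(x)$. Under the premise of (B), $\gamma v(x)-p>(\gamma-1)v(x)+v(x')\ge\gamma v(x')$.
- A bidder with *allowance* $d$ (Xu et al. 2024) maximizes $v(x)-\max\{p-d,0\}$. This lies between $v(x)-p$ and $v(x)$, which gives (B).
- A bidder with a *convex cost of money* (Babaioff et al. 2021) maximizes $gx-c(p)$, where $c$ is convex and increasing with $c(0)=0$. Here $v(x)=c^{-1}(gx)$, and (1) holds if $c(\lambda p)\le\lambda^{1/\alpha}c(p)$ for $\lambda\ge1$. Condition (B) follows from $c(v(x))-c(p)\ge c(v(x)-p)$.

A deterministic mechanism maps reported types to a feasible allocation and nonnegative payments.

**Definition 2 (Truthfulness).** A deterministic mechanism is *incentive compatible* (IC) if, whatever the others report, no bidder strictly prefers the result of a misreport to that of her true report. It is *individually rational* (IR) if every truthful bidder receives an affordable offer. It is *truthful* if it is both. A *universally truthful* mechanism is a distribution over deterministic truthful mechanisms.

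In particular, ROI constraints hold for every outcome of the mechanism's coins, and no assumption is made about attitudes toward those coins.

**Definition 3 (Liquid Social Welfare, LSW).** The LSW of an allocation $x$ is $\sum_i v_i(x_i)$, and $\mathrm{OPT}$ is its maximum over $X$. A mechanism has *ratio* $\rho$ if its expected LSW is at least $\mathrm{OPT}/\rho$ on every type profile.

Both of our mechanisms offer each bidder a finite menu that contains $(0,0)$ and does not depend on her report. She receives the best entry under her reported preference, with ties going to fewer clicks. Such a mechanism is IC, and it is IR by (A). What needs proof is that the chosen entries are jointly feasible and have high LSW.

The menus use the following *levels*. Given $L>1$, an integer $K\ge1$ and a shift $\phi\in[0,1)$, set

$$a_{i0}=0,\qquad a_{i\ell}=m_iL^{\ell-K-\phi}\quad(1\le\ell\le K).$$

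Write $\lfloor x\rfloor_i$ for the largest $a_{i\ell}$ that is at most $x$.

**Lemma 1.** *If $\phi$ is uniform on $[0,1)$, then for every $x\in[0,m_i]$,*

$$\mathbb E\,v_i(\lfloor x\rfloor_i)\ge\frac{1-1/L}{\ln L}\Big(v_i(x)-L^{-\alpha(K-1)}\mathrm{OPT}\Big).$$

*Proof.* Downward closure gives $v_i(m_i)\le\mathrm{OPT}$. If $x<m_iL^{1-K}$, the right side is therefore nonpositive by (1). Otherwise $\lfloor x\rfloor_i=xL^{-U}$, where $U$ is the fractional part of $\phi+\log_L(x/m_i)$ and is uniform on $[0,1)$. By (1), $v_i(xL^{-U})\ge L^{-U}v_i(x)$. Finally, $\mathbb E L^{-U}=(1-1/L)/\ln L$. ∎

## 3 Warming Up: One Rank per Bidder

We first give a simpler mechanism for linear values $v_i(x)=w_ix$. Let $A$ be any deterministic algorithm that maps positive bids $b$ to an allocation $A(b)\in X$. Assume that $A$ is *monotone*, meaning that $A_i(b)$ is nondecreasing in $b_i$, and that it is a $\rho$-approximation for the objective $\sum_i b_ix_i$. Every deterministic truthful $\rho$-approximation for UMs supplies such an algorithm.

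A *rank* is a random integer $r\ge0$ with $\Pr[r=k]=2^{-k-1}$. Set

$$R=\lceil\log_2n\rceil,\qquad \theta=1+1/R,\qquad L=R+2,\qquad K=1+\lceil\log_L(50n\rho)\rceil.$$

**Mechanism 1 (Mechanism with Bidder Ranks, MBR).**

- **Bids.** Draw a uniform $\phi$ and ranks $r_1,\dots,r_n$, all independently. Let $k_i=\lfloor\log_\theta w_i\rfloor$ and $b_i=\theta^{k_i+r_i}$.
- **Menus.** For $\ell\ge1$, let
$$t_{i\ell}=\inf\{\theta^k:\ k\in\mathbb Z,\ A_i(\theta^{k+r_i},b_{-i})\ge a_{i\ell}\}.$$
Offer bidder $i$ the entry $(0,0)$ and every entry $(a_{i\ell},\,t_{i\ell}a_{i\ell})$ with $t_{i\ell}<\infty$.

**Theorem 1.** *MBR is universally truthful and has ratio $O(\rho\log\log n)$.*

*Proof.* The menu of $i$ does not depend on her report. Each finite $t_{i\ell}$ is zero or a power of $\theta$. So if level $\ell$ is affordable, then $t_{i\ell}\le\theta^{k_i}$, and monotonicity gives $a_{i\ell}\le A_i(b)$. The chosen allocation is thus at most $A(b)$ and is feasible.

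Let $y_i=A_i(b_i/\theta,b_{-i})$, and suppose that $a=\lfloor y_i\rfloor_i$ is positive. The price per click of this level is at most $\theta^{k_i-1}\le w_i/\theta$. Its surplus is then at least $w_ia/(R+1)>w_ia/L$, which exceeds the value of any lower level. By (B), bidder $i$ receives at least $\lfloor y_i\rfloor_i$ clicks.

The value of $y_i$ at rank $r+1$ equals that of $A_i(b)$ at rank $r$, and the former rank is half as likely. Hence $\mathbb E y_i\ge\frac12\mathbb E A_i(b)$.

With probability at least $1/2$, all ranks are at most $R$. In that event $w_i/2\le b_i\le ew_i$ for all $i$, so $\sum_iw_iA_i(b)\ge\mathrm{OPT}/(2e\rho)$. It follows that $\mathbb E\sum_iw_iy_i\ge\mathrm{OPT}/(8e\rho)$. Since $y$ is independent of $\phi$, Lemma 1 gives

$$\mathbb E[\mathrm{LSW}]\ge\frac{1-1/L}{\ln L}\Big(\frac1{8e}-\frac1{50}\Big)\frac{\mathrm{OPT}}\rho\ge\frac{\mathrm{OPT}}{60\rho\ln L}.\qquad∎$$

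## 4 One Rank per Level

MBR must tolerate ranks as large as $\log n$. Each unit of rank can therefore change a bid by only a $1/\log n$ fraction, and all levels must be a factor $\log n$ apart. We now let the bonus from an extra unit shrink as the rank grows, and create a wide gap only below the levels that have a large rank. Large ranks are rare, so these gaps destroy little welfare.

### 4.1 Mechanism for Mixed Bidders in General Environments

Set $L=5^{1/\alpha}$ and $K=1+\lceil\log_5(50n)\rceil$. Define

$$\beta_r=1-\tfrac12\,5^{-r}\quad(r\ge0),\qquad\qquad\mu_r=1-\tfrac32\,5^{-r}\quad(r\ge1).$$

These numbers lie in $(0,1)$, and for $r\ge1$,

$$\beta_r-\mu_r=\mu_r-\beta_{r-1}=5^{-r}.\tag{2}$$

**Algorithm 1: MLR**

1. Draw a uniform $\phi\in[0,1)$ and a rank $r_{i\ell}$ for every bidder $i$ and level $1\le\ell\le K$, all independently.
2. Call level $\ell\ge1$ of bidder $i$ *open* if $r_{ik}\le k-\ell$ for all $\ell<k\le K$. Level $0$ is always open.
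3. Define the *scores* $s_i(0)=0$ and $s_i(\ell)=\beta_{r_{i\ell}}v_i(a_{i\ell})$ for $\ell\ge1$.
4. For each $i$ and $0\le\ell\le K$, let $W_i(\ell)$ be the largest total score of the other bidders, over choices of open levels for them that are feasible together with $a_{i\ell}$ clicks for $i$. Set $C_i(\ell)=W_i(0)-W_i(\ell)$.
5. Offer bidder $i$ the entry $(0,0)$ and, for each open level $\ell\ge1$ with $r_{i\ell}\ge1$, the entry
$$\big(a_{i\ell},\ C_i(\ell)/\mu_{r_{i\ell}}\big).$$
6. Give each bidder her preferred entry.

In Step 2, a level of rank $r\ge1$ closes the $r-1$ levels directly below it. Step 4 computes VCG prices for the scores. The maximum there is well defined, because serving $i$ alone is feasible. Step 5 marks these prices up. The first equality in (2) will keep every bidder from taking too much, and the second will make her take enough. MLR solves $O(n\log n)$ optimization problems, and no menu depends on anyone's class or ROI target.

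**Example 1.** For illustration, take $\alpha=1$ and a bidder with three levels of $1/25$, $1/5$ and $1$ clicks, with ranks $1$, $1$ and $2$. The top level closes the middle one. Suppose that $C_i(1)=0$ and $C_i(3)=0.94=\mu_2$. She is offered $1/25$ clicks for free or one click at price $1$.

A VM buys the click when $w\ge1$, and a UM when $w>25/24$. In both cases $0.98w-0.94>0.036w$, so the top level has the best score net of its VCG price, and the others' menus leave room for it. If the top level would have won even with rank $1$, then $0.9w\ge0.94$. This implies $w>25/24$, so both classes buy it.

### 4.2 Game Theoretical Properties

Fix the coins and a profile of reports. An *assignment* gives each bidder an open level so that the resulting click vector is feasible. Let $\ell^*=(\ell_1^*,\dots,\ell_n^*)$ be an assignment of maximum total score, with ties broken by any fixed rule. It is used only in the analysis.

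**Lemma 2.** *For each bidder $i$:*

1. *$C_i(0)=0$ and $C_i(\ell)\ge0$, and these numbers depend neither on her report nor on her ranks;*
2. *$\ell_i^*$ maximizes $s_i(\ell)-C_i(\ell)$ over her open levels.*

*Proof.* Downward closure gives $W_i(\ell)\le W_i(0)$. The definition of $W_i$ involves only $\phi$ and the reports and ranks of the others. The best assignment that gives $i$ the open level $\ell$ has total score $s_i(\ell)+W_i(\ell)=s_i(\ell)-C_i(\ell)+W_i(0)$, which proves the second claim. ∎

**Lemma 3.** *If $k<\ell$ and level $k$ of bidder $i$ is open, then $v_i(a_{ik})\le5^{-r_{i\ell}}v_i(a_{i\ell})$.*

*Proof.* This is trivial for $k=0$. Otherwise openness gives $\ell-k\ge r_{i\ell}$, and (1) gives $v_i(a_{i\ell})\ge L^{\alpha(\ell-k)}v_i(a_{ik})=5^{\ell-k}v_i(a_{ik})$. ∎

**Lemma 4.** *If level $\ell\ge1$ is on the menu of bidder $i$ and is affordable for her reported type, then $\ell\le\ell_i^*$.*

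*Proof.* Write $r=r_{i\ell}$ and $V=v_i(a_{i\ell})>0$. Affordability means $C_i(\ell)\le\mu_rV$, so by (2),

$$s_i(\ell)-C_i(\ell)\ge(\beta_r-\mu_r)V=5^{-r}V.$$

For an open level $k$ with $1\le k<\ell$, Lemmas 2 and 3 give

$$s_i(k)-C_i(k)\le s_i(k)<v_i(a_{ik})\le5^{-r}V.$$

Level $0$ has net score $0<5^{-r}V$. So no level below $\ell$ is a maximizer in Lemma 2. ∎

**Lemma 5.** *Suppose that level $\ell\ge1$ of bidder $i$ is open, has rank $r\ge1$, and satisfies $C_i(\ell)\le\beta_{r-1}v_i(a_{i\ell})$. Then she receives level $\ell$ or a higher one.*

*Proof.* The level is on her menu. With $V=v_i(a_{i\ell})$, its surplus is

$$V-\frac{C_i(\ell)}{\mu_r}\ge\frac{\mu_r-\beta_{r-1}}{\mu_r}V=\frac{5^{-r}}{\mu_r}V>5^{-r}V.$$

By Lemma 3, this exceeds the value of every lower level on the menu. By (B), she strictly prefers level $\ell$ to all of them. ∎

**Theorem 2.** *For every outcome of its coins, MLR is feasible, IR and IC.*

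*Proof.* Each menu contains $(0,0)$, so by (A) the chosen entry is affordable for the reported type. This gives IR. By Lemma 4, bidder $i$ receives at most $a_{i\ell_i^*}$ clicks. Since $\ell^*$ is feasible and $X$ is downward closed, the allocation is feasible on every profile of reports.

The open levels of $i$ are determined by the coins, and by Lemma 2 her prices are nonnegative and do not depend on her report. A truthful report gets her the best entry of this fixed menu, which gives IC. ∎

### 4.3 Approximation Ratio on LSW

Fix the true types. The next lemma shows that the choices of the bidders follow $\ell^*$ often enough.

**Lemma 6.** *Fix a bidder $i$, a level $\ell\ge1$, and all coins other than $r_{i\ell}$. Then*

$$\Pr[i\text{ receives level }\ell]\ge\tfrac12\Pr[\ell_i^*=\ell].$$

*Proof.* Suppose that $\ell_i^*=\ell$ when $r_{i\ell}=r$. By Lemma 2, level $\ell$ is then open and maximizes $s_i-C_i$. Comparing it with level $0$ gives

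$$C_i(\ell)\le\beta_rv_i(a_{i\ell}).\tag{3}$$

Now raise $r_{i\ell}$ to $r+1$. This has the following effects for bidder $i$.

- The function $C_i$ is unchanged, by Lemma 2.
- Level $\ell$ stays open, because its openness depends only on the ranks of higher levels.
- No other level becomes open, and no other score changes.
- The score $s_i(\ell)$ strictly increases.

So $\ell$ is now the unique maximizer of $s_i-C_i$ over her open levels, and again $\ell_i^*=\ell$. By Lemma 4, she receives at most level $\ell$. By (3) and Lemma 5 with rank $r+1$, she receives at least level $\ell$.

Thus, if $\ell_i^*=\ell$ at rank $r$, she receives level $\ell$ at rank $r+1$. Summing $\Pr[r_{i\ell}=r+1]=\frac12\Pr[r_{i\ell}=r]$ over all such $r$ proves the lemma. ∎

**Theorem 3.** *In every downward-closed environment, MLR has ratio $10/\alpha$. In particular, it has ratio $10$ for any mixture of UMs, VMs and bidders with private ROI targets who have linear values.*

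*Proof.* Let $S^*=\sum_is_i(\ell_i^*)$. Multiply the inequality of Lemma 6 by $v_i(a_{i\ell})$, average over the remaining coins, and sum over $i$ and $\ell$. Since $\beta_r<1$, we get

$$\mathbb E[\mathrm{LSW}]\ge\tfrac12\,\mathbb E\sum_iv_i(a_{i\ell_i^*})\ge\tfrac12\,\mathbb E S^*.\tag{4}$$

To bound $S^*$ from below, take an optimal allocation $x^*$ and let $k_i$ be the level with $a_{ik_i}=\lfloor x_i^*\rfloor_i$. Give bidder $i$ level $k_i$ if it is open, and level $0$ otherwise. This is an assignment, so its total score is at most $S^*$.

Condition on $\phi$, which determines every $k_i$. Since a rank exceeds $d$ with probability $2^{-d-1}$, level $k_i$ is open with probability at least

$$\prod_{d\ge1}(1-2^{-d-1})\ge\frac34\cdot\frac78\cdot\frac{15}{16}\Big(1-\sum_{j\ge5}2^{-j}\Big)>0.576.$$

For $k_i\ge1$, its own rank is independent of this event, and

$$\mathbb E\beta_r=1-\frac12\sum_{r\ge0}2^{-r-1}5^{-r}=\frac{13}{18}.$$

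Next, we average over $\phi$ using Lemma 1. Our parameters satisfy $L^{-\alpha(K-1)}\le1/(50n)$ and

$$\frac{1-1/L}{\ln L}\ge\frac{4\alpha}{5\ln5}>0.497\alpha.$$

Therefore

$$\mathbb E S^*\ge0.576\cdot\frac{13}{18}\cdot0.497\alpha\cdot\frac{49}{50}\,\mathrm{OPT}>\frac\alpha5\,\mathrm{OPT}.$$

Together with (4), this proves the theorem. ∎

Exact optimization is not essential. For a given $\phi$, define the *level problem* as the auction of feasible level vectors to quasi-linear bidders. Each has an arbitrary nondecreasing value for her own level, with value $0$ at level $0$.

**Corollary 1.** *Suppose that for each $\phi$ the level problem has a deterministic truthful mechanism $M$ with ratio $\rho$. Then there is a universally truthful mechanism for mixed bidders with ratio $10\rho/\alpha$ that calls $M$ at most $nK$ times.*

*Proof.* The scores of a bidder increase along her open levels, since $\beta_r\in[1/2,1)$ and values grow by a factor of at least $5$ per level. Let $\hat s_i(k)$ be the score of her highest open level that is at most $k$, and consider $M$ on the profile $\hat s$.

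Fix $\hat s_{-i}$. By truthfulness, $M$ has prices $\pi_i(k)\in[0,\infty]$ for the levels and gives $i$ a level $k_i$ that maximizes $\hat s_i(k)-\pi_i(k)$. Replace Step 4 by $C_i(\ell)=\min_{k\ge\ell}\pi_i(k)$, and omit entries of infinite price. IR for the zero valuation gives $C_i(0)=0$.

Let $\ell_i^*$ be the highest open level that is at most $k_i$. For every open $\ell$ and every $k\ge\ell$,

$$s_i(\ell_i^*)-C_i(\ell_i^*)\ge\hat s_i(k_i)-\pi_i(k_i)\ge s_i(\ell)-\pi_i(k).$$

So $\ell^*$ is an assignment that satisfies Lemma 2, and its score is at least $1/\rho$ of the maximum. The proofs above use nothing else about $\ell^*$ and $C_i$.

To find $C_i(\ell)$, run $M$ with $\hat s_{-i}$ and a valuation for $i$ that equals $v_i(m_i)$ on levels at least $\ell$ and $0$ below. If she gets a level at least $\ell$, her payment is $C_i(\ell)$. Otherwise $C_i(\ell)\ge v_i(m_i)$, so the entry is unaffordable and can be ignored. ∎

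For example, suppose that ads share a limited amount of page space, and that each click rate is a public nondecreasing function of the space given to the ad. The level problem is then a multi-unit auction with $K$-minded bidders. For every fixed $\epsilon>0$, this has a deterministic truthful polynomial-time $(1+\epsilon)$-approximation (Dobzinski and Nisan 2010). We obtain ratio $10(1+\epsilon)/\alpha$ in polynomial time.

We now turn to lower bounds. Lv et al. (2023a) call a mechanism *robust* if it coincides with VCG when all bidders are UMs and with GSP when all are VMs. A robust mechanism is LSW-optimal on both kinds of profiles. This requirement cannot be kept in general environments.

**Theorem 4.** *There is a two-bidder environment with three profiles, each containing only one class, such that every deterministic truthful mechanism for UMs and VMs loses at least a $1/63$ fraction of $\mathrm{OPT}$ on one of them. Hence no truthful mechanism is robust there, and no universally truthful mechanism has ratio below $189/188$.*

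*Proof.* Let $X$ be the downward closure of $\{(1,0),(1/2,1)\}$, and let values be linear. Suppose that a mechanism loses less than $1/63$ on each profile below.

1. Two UMs with values $(1/4,3/4)$. Here $\mathrm{OPT}=7/8$, so bidder 1 receives $y>4/9$ clicks. She pays at most $y/4$.
2. Two UMs with values $(8/5,3/4)$. Here $\mathrm{OPT}=8/5$, so bidder 1 receives $z>1/2$ clicks, at some price $p$.
3. Two VMs with values $(1,5/8)$. Here $\mathrm{OPT}=9/8$, so bidder 2 receives $u>0$ clicks. She pays at most $5u/8$.

IC for bidder 1 in the second profile gives

$$\tfrac85z-p\ge\big(\tfrac85-\tfrac14\big)y>\tfrac35\ge\tfrac35z,$$

so $p<z$. Now let bidder 1 be a VM with value $1$, and bidder 2 a UM with value $3/4$. Bidder 1 can obtain the affordable offer $(z,p)$, so she must receive more than $1/2$ clicks. Then bidder 2 receives nothing. But by reporting her type from the third profile she would gain at least $u/8>0$, a contradiction.

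Averaging over the three profiles, a universally truthful mechanism loses at least $1/189$ in expectation on one of them. ∎

Finally, condition (B) cannot be dropped. Among affordable offers with $x>0$, an *ROI maximizer* prefers the lowest price per click, breaking ties toward more clicks. She satisfies (A) but not (B).

**Theorem 5.** *For ROI maximizers with linear values, every universally truthful mechanism has ratio $\Omega(\log n/\log\log n)$ for infinitely many $n$, even in position auctions with throttling.*

*Proof.* Fix an integer $H\ge2$, and let $n=(2H)^H$ and $q_k=(2H)^{-k}$. For $1\le k\le H$, there are $nq_k$ slots of $2^k$ clicks each. Each bidder independently has value $H^k$ with probability $q_k$ for $1\le k\le H$, and value $H^0$ otherwise. For every $j\ge0$, value $H^j$ thus has probability between $q_j/2$ and $q_j$.

For each $k$, divide the bidders into $nq_k$ groups of size $1/q_k$. Each group contains a bidder of value $H^k$ with probability at least $1-1/e>1/2$. Giving such bidders the slots of size $2^k$ shows that $\mathbb E\,\mathrm{OPT}\ge nH/2$.

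Fix a deterministic truthful mechanism, a bidder $i$, and the others' values. All values at which $i$ is served must yield the same offer. Otherwise, the type with the higher price per click, or with fewer clicks at the same price per click, would imitate the other.

If she is ever served, let $H^j$ be the lowest such value. Define her *tier* as the least $k\ge1$ for which the offer has at most $2^k$ clicks. Let $\pi\ge q_j/2$ be the probability that she is served. Her expected contribution to LSW is at most

$$2^k\sum_{h\ge j}q_hH^h\le2^{k-j+1}.$$

This is at most $2$ if $j\ge k$. If $j<k$, it is at most $2q_j/(Hq_k)\le4\pi/(Hq_k)$.

At most $\sum_{h\ge k}nq_h\le2nq_k$ bidders of tier $k$ can be served at once. Averaging over the others' values and summing over bidders bounds the expected LSW by

$$2n+\sum_{k=1}^H\frac4{Hq_k}\cdot2nq_k=10n.$$

The same bound holds for any distribution over such mechanisms. The ratio is therefore at least $H/20=\Omega(\log n/\log\log n)$. ∎

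## 5 Related Work

The closest results concern slots. Lv et al. (2023a) bound the best ratio of deterministic robust mechanisms for UMs and VMs between $5/4$ and $2$. Xu et al. (2024) use sampling and posted slot prices for private allowances. Their mechanism, like ours, ignores the private utility parameter when setting prices. Earlier, Aggarwal et al. (2009) combined different kinds of advertisers through stable matchings, following the theory of unit-demand markets without quasi-linearity of Demange and Gale (1985).

Other work treats different objectives or solution concepts. Lv et al. (2023b) study revenue with known ex post ROI targets. Zhuang et al. (2026) characterize truthful single-item auctions when the targets are private, and Jiang and Skoulakis (2026) study the revenue of anonymous pricing for mixed bidders. Babaioff et al. (2021) analyze equilibria of quasi-linear mechanisms played by bidders with convex costs. Liquid welfare was introduced for hard budgets by Dobzinski and Paes Leme (2014), and Lu, Xu and Zhang (2023) design auctions for VMs with budgets. Hard budgets violate (1) and are not covered here.

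Several ingredients of our proofs have precedents. Wilkens et al. (2016, 2017) observed that ROI-constrained bidders act like VMs when allocations are well separated. Shifting a memoryless perturbation by one step is familiar from online learning (Kalai and Vempala 2005), and geometrically distributed radii from graph decomposition (Linial and Saks 1993). The margin of order $1/\log n$ in MBR parallels the logarithmic gap between welfare and consumer surplus (Hartline and Roughgarden 2008; Ezra 2026). The new step is to let one rank control both the bonus of a level and the gap below it. Arbitrarily small margins then suffice, at a cost independent of $n$.

## 6 Conclusion

In every downward-closed environment, a universally truthful mechanism can obtain a constant fraction of the optimal liquid social welfare without knowing the bidders' values, classes or ROI targets. Our bounds on the best constant are far apart. We also do not know whether a deterministic mechanism can achieve a constant ratio, or whether the result extends to ROI constraints that hold only in expectation over the mechanism's coins.

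## References

- Aggarwal, G.; Muthukrishnan, S.; Pál, D.; and Pál, M. 2009. General auction mechanism for search advertising. *WWW*.
- Babaioff, M.; Cole, R.; Hartline, J.; Immorlica, N.; and Lucier, B. 2021. Non-quasi-linear agents in quasi-linear mechanisms. *ITCS*.
- Demange, G.; and Gale, D. 1985. The strategy structure of two-sided matching markets. *Econometrica* 53.
- Dobzinski, S.; and Nisan, N. 2010. Mechanisms for multi-unit auctions. *JAIR* 37.
- Dobzinski, S.; and Paes Leme, R. 2014. Efficiency guarantees in auctions with budgets. *ICALP*.
- Ezra, T. 2026. Money burning mechanism design: From welfare to surplus. arXiv:2608.01693.
- Hartline, J.; and Roughgarden, T. 2008. Optimal mechanism design and money burning. *STOC*.
- Jiang, Z.; and Skoulakis, S. 2026. Revenue guarantee of anonymous pricing for mixed bidders: Bridging value and utility maximizers. arXiv:2606.30162.
- Kalai, A.; and Vempala, S. 2005. Efficient algorithms for online decision problems. *JCSS* 71.
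- Linial, N.; and Saks, M. 1993. Low diameter graph decompositions. *Combinatorica* 13.
- Lu, P.; Xu, C.; and Zhang, R. 2023. Auction design for value maximizers with budget and return-on-spend constraints. *WINE*.
- Lv, H.; Zhang, Z.; Zheng, Z.; Liu, J.; Yu, C.; Liu, L.; Cui, L.; and Wu, F. 2023a. Utility maximizer or value maximizer: Mechanism design for mixed bidders in online advertising. *AAAI*.
- Lv, H.; Bei, X.; Zheng, Z.; and Wu, F. 2023b. Auction design for bidders with ex post ROI constraints. arXiv:2310.02064.
- Wilkens, C.; Cavallo, R.; Niazadeh, R.; and Taggart, S. 2016. Mechanism design for value maximizers. arXiv:1607.04362.
- Wilkens, C.; Cavallo, R.; and Niazadeh, R. 2017. GSP: The Cinderella of mechanism design. *WWW*.
- Xu, C.; Peng, C.; Xu, C.; and Yang, Z. 2024. Sponsored search auction design beyond single utility maximization. arXiv:2406.05988.
- Zhuang, Z.; Yu, Q.; Wang, Y.; Wang, K.; and Wang, Z. 2026. Auction design with ROI-constrained bidders: Truthfulness and revenue maximization. arXiv:2609.16522.
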